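\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cc{{\mathcal C}}
\def\cj{{\mathcal J}}
\def\cp{{\mathcal P}}
\def\cu{{\mathcal U}}
\def\eps{\varepsilon}
\def\sq{E_{\mathrm{sq}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}

\title{The problem of computability for squashed entanglement
and the quantum information bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the following quantities can be computed from one
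another: bipartite squashed entanglement, multipartite squashed
entanglement, the quantum information bottleneck, and the best constant in
an arbitrary entropic uncertainty relation with two quantum memories.
Consequently, a computable bound on the dimension of nearly optimal
auxiliary systems exists for all of them or for none. Which alternative
holds is not decided here.

More precisely, every infimum of a positive combination of entropies,
conditioned on one or the other of two memories, is recovered from the
squashed entanglement of bipartite states of a very special form. The
symmetry between the memories, which is built into squashed entanglement,
is broken by means of two orthogonal ideals in an ultraproduct of matrix
algebras and of an example on two qubits.
\end{abstract}

\section{Introduction}

This paper deals with the question whether squashed entanglement is
computable. We prove that it is equivalent to the same question for a
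large class of entropic optimisation problems with quantum auxiliary
systems. We fall short of answering the question itself.

Squashed entanglement was introduced by Christandl and Winter \cite{CW},
after related work of Tucci \cite{Tucci}. For a state $\rho$ on $AB$ it is
\begin{equation}\label{defsq}
\sq(\rho)=\frac12\inf I(A:B|E),
\end{equation}
where the infimum runs over the extensions of $\rho$ to a third system $E$
of any finite dimension. It is additive \cite{CW} and faithful \cite{BCY}.
By enumerating extensions one approximates it from above, but no rule is
known which says when the enumeration may be stopped.

Huang \cite{Huang} proved that computing $\sq$ is NP-hard. Fawzi and Fawzi
\cite{FF} gave a hierarchy of semidefinite lower bounds, whose convergence
to $\sq$ is, to our knowledge, open. Ahmed and Smith \cite{AS} recently
showed that, for a partially dephased Bell pair, no finite-dimensional $E$
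attains the infimum. This excludes an exact bound on the dimension, but
leaves room for a bound which depends on the precision.

The same difficulty occurs elsewhere in quantum information theory, see
Beigi and Gohari \cite{BG}. It affects multipartite squashed entanglement
\cite{AHS,Yang}, the quantum information bottleneck \cite{Salek,DHW}, and
the best constants in uncertainty relations of the form
$H(X|E)+H(Z|F)\geq C$, cf. \cite{Berta}. For the classical bottleneck,
approximate alphabet bounds were found by Hirche and Winter \cite{HW}. The
closest earlier result that we know of is due to Wolff, Christandl,
Durhuus, Hirche and Winter \cite[Appendix G]{Wolff}, who relate the
bottleneck of a binary source made of two pure qubit states to squashed
entanglement.

One may expect (\ref{defsq}) to be the easiest of these problems. If $F$
purifies $ABE$, then
$$
I(A:B|E)=H(A|E)+H(A|F),
$$
so the two halves of the purification are given the same task. A
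symmetrisation between them is indeed a main step in \cite{AS}. In the
other problems $E$ and $F$ have different tasks, with different weights.

Our purpose is to show that, as regards computability, this symmetry is of
no help. Theorem \ref{Thm:main} expresses the value of an arbitrary
problem with two memories through symmetric ones. These symmetric problems
can even be taken of the form $H(X|E)+H(X|F)$, with $X$ the outcome of a
single measurement. The equivalences stated in the abstract follow, see
Theorem \ref{Thm:equiv} and Corollary \ref{Cor:dim}.

The proof has two steps. In the first, a task is made available to one
memory only, by teleporting the relevant system through a randomly chosen
part of a large register, which we call a key. A memory that purifies the
key can perform the task, and the other one learns nothing. One has to
exclude that the memories gain by sharing the key, with no control on
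their dimensions. To this end we bound the entropies by expectations of
uniformly bounded operators, and pass to an ultraproduct as the key grows.
There the operators through which $E$ and $F$ use the key generate
orthogonal ideals, and the problem splits into two cases
(Theorem \ref{Thm:key}).

Two tasks require two keys, and it may well be optimal to give both to the
same memory. The second step forces them apart. In subsection \ref{ex1} we
exhibit a problem on two weakly correlated qubits for which opposite
memories do strictly better. Any other problem can then be attached to
this one with a small weight.

The quantum one-time pad \cite{AMTW} and teleportation \cite{Tele} are of
course standard tools. The impossibility of sharing a key is the theme of
monogamy games \cite{TFKW} and of uncloneable encryption \cite{BL,BC}, and
we claim no novelty for the elementary estimate in Lemma \ref{Lem:mono}.
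What we need beyond it is that the dichotomy survives an arbitrary bounded
interaction of the memories with a fixed system. This is Proposition
\ref{Prop:ultra}, which involves no entropy and may be useful elsewhere.

\section{Conditional entropies}

Here we introduce the class of problems to be studied, and establish its
elementary properties.

All systems are finite-dimensional, and logarithms are natural. We write
$|A|$ for the dimension of $A$, $\tau_A$ for its maximally mixed state,
$\cb(A)$ for its algebra of operators, and $\avg$ for the uniform average
over a finite set. Identity operators and identity channels are omitted
from tensor products. We set $H(A|E)=H(AE)-H(E)$, and denote by $h_2$ the
binary entropy.

The relative entropy $D$ decreases under channels. The following facts are
also standard, see \cite{LR,Watrous}, and \cite{AF,Winter} for the last one.
\begin{itemize}
\item[(H1)] $H(A|E)=\log|A|-D(\omega_{AE}\|\tau_A\otimes\omega_E)$ is
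concave in $\omega$, and has modulus at most $\log|A|$. It does not
decrease when a channel is applied to $E$. Moreover
$H(AB|E)\leq H(A|E)+H(B|E)$.
\item[(H2)] $H(A|E)+H(A|F)\geq0$, with equality if the state on $AEF$ is
pure.
\item[(H3)] If $\frac12\|\omega-\omega'\|_1\leq\delta\leq1$, the two values
of $H(A|E)$ differ by at most
$2\delta\log|A|+(1+\delta)h_2(\delta/(1+\delta))$.
\end{itemize}

\subsection{Entropy functionals}

For a channel $\Lambda:S\to G$ and a state $\omega$ on $SE$, let
$H(\Lambda|E)$ be the value of $H(G|E)$ in the state $\Lambda(\omega)$.

\begin{Dfn}
An {\it entropy functional} on $S$ is an expression
$$
f(E)=c+\sum_{j=1}^{n}w_jH(\Lambda_j|E),
$$
where $c\in\mathbb R$, $w_j\geq0$, and the $\Lambda_j:S\to G_j$ are
channels. It is evaluated on states on $SE$, for any $E$. We set
$\|f\|=|c|+\sum_jw_j\log|G_j|$. We call $f$ {\it classical} if all the
$\Lambda_j$ are measurements.
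\end{Dfn}

A functional on $S$ is also a functional on any larger system $SK$, by
discarding $K$. If $w=\sum_jw_j>0$, the channel
$\Lambda=\bigoplus_j(w_j/w)\Lambda_j$ gives
\begin{equation}\label{single}
f(E)=c'+wH(\Lambda|E),\qquad c'=c+\sum_jw_j\log(w_j/w).
\end{equation}
So one channel always suffices, and it is a measurement when $f$ is
classical. By enlarging the output we may assume that it consists of
$m\geq1$ qubits.

The next Lemma replaces a conditional entropy by an observable, whose norm
does not depend on the dimension of the memory.

\begin{Lemma}\label{Lem:lin}
Let $\nu$ be a state on $GE$ with $\nu_E$ invertible, and let $0<\eta<1$.
There is a self-adjoint $L\in\cb(GE)$, with $\|L\|\leq\log(|G|/\eta)$,
such that
\begin{itemize}
\item[$(i)$] $\Tr L\nu'\geq H(G|E)_{\nu'}$ for every state $\nu'$ on $GE$,
\item[$(ii)$] $\Tr L\nu\leq H(G|E)_{\nu}-\log(1-\eta)$.
\end{itemize}
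\end{Lemma}

\begin{proof}
Set $\tilde\nu=(1-\eta)\nu+\eta\,\tau_G\otimes\nu_E$ and
$L=\log\nu_E-\log\tilde\nu$. Since $\tau_G\otimes\nu_E$ is the average of
$|G|^2$ unitary conjugates of $\nu$, one of which is $\nu$, we have
$$
\frac{\eta}{|G|}\,1\otimes\nu_E\leq\tilde\nu\leq|G|\,1\otimes\nu_E .
$$
The logarithm is operator monotone, whence the bound on $\|L\|$. As
$\tilde\nu_E=\nu_E$, we get
$$
\Tr L\nu'-H(G|E)_{\nu'}=D(\nu'\|\tilde\nu)-D(\nu'_E\|\tilde\nu_E)\geq0 .
$$
For $\nu'=\nu$ the difference equals $D(\nu\|\tilde\nu)$, which is at most
$-\log(1-\eta)$ because $\tilde\nu\geq(1-\eta)\nu$.
\end{proof}

\subsection{Problems with two memories}

\begin{Dfn}
Let $f,g$ be entropy functionals on $S$, $\sigma$ a state on $S$, and
$h\in\cb(S)$ self-adjoint. We set
\begin{align*}
v(f,g;\sigma)&=\inf\{f(E)+g(F):\ \omega_S=\sigma\},\\
V(f,g,h)&=\inf\{f(E)+g(F)+\Tr h\omega_S\}.
\end{align*}
The infima run over all systems $E,F$ and all states $\omega$ on $SEF$.
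The problem is {\it symmetric} if $f=g$.
\end{Dfn}

Thus $V(f,g,h)$ is the best constant $C$ in the uncertainty relation
$f(E)+g(F)\geq C-\Tr h\omega_S$. Clearly $V(f,g,h)=V(g,f,h)$.

\begin{Prop}\label{Prop:basic}
\mbox{}
\begin{itemize}
\item[$(i)$] Both infima may be restricted to pure states.
\item[$(ii)$] The function $v(f,g;\cdot)$ is convex. It has a modulus of
continuity which is explicit in the weights and output dimensions of $f$
and $g$. Moreover
\begin{align}
V(f,g,h)&=\min_\sigma\,\big(v(f,g;\sigma)+\Tr h\sigma\big),\label{leg1}\\
v(f,g;\sigma)&=\sup_h\,\big(V(f,g,h)-\Tr h\sigma\big).\label{leg2}
\end{align}
\item[$(iii)$] If $f,g,h$ live on $S$ and $f',g',h'$ on $S'$, then, on
$SS'$,
$$
V(f+f',g+g',h+h')=V(f,g,h)+V(f',g',h').
$$
\end{itemize}
\end{Prop}

\begin{proof}
$(i)$ Adjoin a purifying system to $F$, and use (H1).

$(ii)$ Let $R$ be a copy of $S$, and let
$\psi_\sigma=\sum_i\sqrt\sigma|i\rangle\otimes|i\rangle$ be the canonical
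purification. Up to enlarging $F$, the pure extensions of $\sigma$ are the
vectors $J\psi_\sigma$, with $J:R\to EF$ an isometry. By the
Powers--St{\o}rmer inequality,
$\|\psi_\sigma-\psi_{\sigma'}\|^2\leq\|\sigma-\sigma'\|_1$. Hence (H3)
gives a modulus of continuity in $\sigma$ which is independent of $J$, and
it passes to the infimum.

For convexity, mix two extensions, and give both memories a classical copy
of the label of the mixture. Conditional entropies are affine under this
operation. Now (\ref{leg1}) is clear, and (\ref{leg2}) is Fenchel duality
for a continuous convex function on a compact convex set.

$(iii)$ Restricting a state to $SEF$ and to $S'EF$ gives $\geq$. Tensor
products of nearly optimal states give $\leq$.
\end{proof}

\section{Keys}

Let $K_N$ be a register of $N$ qubits. Denote by $\cp_N$ the set of the
$4^N-1$ tensor products of Pauli matrices on $K_N$ other than the
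identity. They are self-adjoint, and $\Tr PQ=2^N\delta_{P,Q}$.

\subsection{Ultraproducts}

\begin{Lemma}\label{Lem:mono}
Let $b_P\in\cb(E)$ and $c_P\in\cb(F)$, $P\in\cp_N$, be contractions. The
operators $b=\avg_PP\otimes b_P$ and $c=\avg_PP\otimes c_P$ on $K_NEF$
satisfy
$$
\|bc\|\leq\frac{2^N}{4^N-1}.
$$
\end{Lemma}

\begin{proof}
Call $\delta$ the right-hand side. Let $b_{ij}\in\cb(E)$ and
$c_{jk}\in\cb(F)$ be the matrix entries of $b$ and $c$ in a basis of
$K_N$. Orthogonality of the Pauli operators gives
$$
\sum_{i,j}b_{ij}^*b_{ij}=\Tr_{K_N}b^*b
=\frac{2^N}{(4^N-1)^2}\sum_Pb_P^*b_P\leq\delta,
$$
and in the same way $\sum_{j,k}c_{jk}c_{jk}^*\leq\delta$. Since $b_{ij}$
commutes with $c_{jk}$, for unit vectors $\xi=(\xi_i)$ and
$\zeta=(\zeta_k)$ we get
\begin{align*}
|\langle\xi,bc\,\zeta\rangle|
&=\Big|\sum_{i,j,k}\langle c_{jk}^*\xi_i,b_{ij}\zeta_k\rangle\Big|\\
&\leq\Big(\sum_{i,j,k}\|c_{jk}^*\xi_i\|^2\Big)^{1/2}
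\Big(\sum_{i,j,k}\|b_{ij}\zeta_k\|^2\Big)^{1/2}\leq\delta .\qedhere
\end{align*}
\end{proof}

Given C$^*$-algebras $\ca_N$ and a free ultrafilter $\cu$, their
ultraproduct is the C$^*$-algebra of bounded sequences modulo those with
$\lim_\cu\|a_N\|=0$, see e.g. \cite{GH}. The class of $(a_N)$ has norm
$\lim_\cu\|a_N\|$, and continuous functional calculus is performed
termwise.

\begin{Prop}\label{Prop:ultra}
Let $S$ be fixed, and let $E_N,F_N$ be arbitrary systems. Consider
self-adjoint operators on $SK_NE_NF_N$ of the form
$$
T_N=x_N+y_N,\qquad X_N=\avg_{P\in\cp_N}P\otimes x_{N,P},\qquad
Y_N=\avg_{P\in\cp_N}P\otimes y_{N,P},
$$
where $x_N,x_{N,P}\in\cb(SE_N)$ and $y_N,y_{N,P}\in\cb(SF_N)$ are bounded
uniformly in $N$ and $P$. Assume that $T_N+X_N\geq\mu$ and
$T_N+Y_N\geq\mu$ for all $N$. Then
$$
\liminf_{N\to\infty}\ \min\spec(T_N+X_N+Y_N)\geq\mu .
$$
\end{Prop}

\begin{proof}
Fix a free ultrafilter $\cu$, and work in the ultraproduct of the algebras
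$\cb(SK_NE_NF_N)$. Let $\ca_0$, $\ca_E$, $\ca_F$ be the linear spans of the
classes of the sequences
$$
s\otimes1\otimes b_N\otimes c_N,\qquad
\avg_Ps\otimes P\otimes b_{N,P}\otimes c_N,\qquad
\avg_Ps\otimes P\otimes b_N\otimes c_{N,P},
$$
respectively. Here $s\in\cb(S)$, while the $b$'s act on $E_N$, the $c$'s
act on $F_N$, and all are uniformly bounded. The three spaces are
self-adjoint, $\ca_0$ is a unital algebra, and $\ca_E$, $\ca_F$ are
$\ca_0$-bimodules. The product of a sequence of the second kind with one
of the third kind has the form
$$
ss'\otimes\Big(\avg_PP\otimes b_{N,P}b_N\Big)
\Big(\avg_PP\otimes c_Nc_{N,P}\Big),
$$
and tends to zero by Lemma \ref{Lem:mono}. Hence $\ca_E\ca_F=0$, and, by
taking adjoints, $\ca_F\ca_E=0$.

Let $\cc$ be the C$^*$-algebra generated by the three spaces, and let
$\cj_E$, $\cj_F$ be the C$^*$-algebras generated by $\ca_E$, $\ca_F$. By
the relations above, these are closed ideals of $\cc$ with
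$\cj_E\cj_F=0$. Therefore $\cj_E\cap\cj_F=0$.

Expanding in matrix units of $\cb(S)$, we see that the classes $T,X,Y$ of
the given sequences belong to $\ca_0,\ca_E,\ca_F$. Set $Z=T+X+Y-\mu$.
Modulo $\cj_E$ it equals $T+Y-\mu\geq0$, so its negative part $Z_-$
belongs to $\cj_E$. For the same reason $Z_-\in\cj_F$. Thus $Z_-=0$, that
is,
$$
\lim_\cu\|(T_N+X_N+Y_N-\mu)_-\|=0 .
$$
As $\cu$ is arbitrary, the statement follows.
\end{proof}

\subsection{Locked functionals}

Let $k=c+wH(\Lambda|\cdot)$ be an entropy functional on $S$, where the
output $G$ of $\Lambda$ consists of $m$ qubits. Let $U_j$, $0\leq j<4^m$,
be the tensor products of Pauli matrices on $m$ qubits, with $U_0=1$. For
$N\geq m$, write $K_N=K^0K^1$, where $K^0$ consists of the first $m$ qubits.

The Bell measurement on $GK^0$ is the joint measurement of the commuting
operators $U_j\otimes U_j$. Its $4^m$ rank-one projections have the form
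\begin{equation}\label{bell}
\Pi_a=4^{-m}\sum_j\eps_{a,j}\,U_j\otimes U_j,\qquad
\eps_{a,j}=\pm1,\quad\eps_{a,0}=1 .
\end{equation}
The corresponding pinching is the average of the conjugations by the
$U_j\otimes U_j$.

Let $\Gamma_N$ be the Clifford group of $K_N$ modulo phases. It is finite,
and it permutes $\cp_N$ transitively up to signs. For $t\in\Gamma_N$, let
$\Lambda_t$ be the following measurement on $SK_N$: apply $\Lambda$ to $S$
and $t$ to $K_N$, then perform the Bell measurement on $GK^0$.

\begin{Dfn}
The {\it locked functional} associated with $k$ is the classical entropy
functional on $SK_N$ given by
$$
k^{(N)}(E)=\frac c2-\frac{3w}2\log|G|
+w\avg_{t\in\Gamma_N}H(\Lambda_t|E).
$$
\end{Dfn}

\begin{Lemma}\label{Lem:tele}
Let $t\in\Gamma_N$.
\begin{itemize}
\item[$(i)$] For every state on $SK_NF$,
$$
H(\Lambda_t|F)\geq\log|G|+H(\Lambda|FK_N).
$$
\item[$(ii)$] For the tensor product of a state on $SEF$ and a maximally
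entangled state on $K_NK'_N$,
$$
H(\Lambda_t|E)=2\log|G|,\qquad H(\Lambda_t|FK'_N)=\log|G|+H(\Lambda|F).
$$
In particular $k^{(N)}(E)+k^{(N)}(FK'_N)=k(F)$.
\end{itemize}
\end{Lemma}

\begin{proof}
A unitary on the conditioning system does not change a conditional
entropy. In $(ii)$, moreover, $t$ can be transferred to $K'_N$. So we may
assume $t=1$ in both cases.

$(i)$ Let $\nu$ be the state on $GK^0K^1F$, and $\bar\nu$ its pinching in
the Bell basis. Then
$$
H(\Lambda_t|F)\geq H(GK^0|K^1F)_{\bar\nu}
=H(K^0|K^1F)_{\bar\nu}+H(G|K^0K^1F)_{\bar\nu}.
$$
The marginal of $\bar\nu$ on $K^0K^1F$ is $\tau_{K^0}\otimes\nu_{K^1F}$, so
the first summand is $\log|G|$. The second is at least
$H(G|K^0K^1F)_\nu$, by concavity and invariance under local unitaries.

$(ii)$ This is teleportation \cite{Tele}. The outcome is uniform and
independent of $E$. Given the outcome, the state on $K'_NF$ is unitarily
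equivalent to $\nu_{GF}\otimes\tau_{K^1}$, while its average over the
outcomes is $\tau_{K'_N}\otimes\nu_F$. Therefore
$$
H(\Lambda_t|FK'_N)=2\log|G|+H(GF)_\nu-\log|G|-H(F)_\nu .\qedhere
$$
\end{proof}

\begin{Thm}\label{Thm:key}
Let $f,g,k$ be entropy functionals on $S$, let $h\in\cb(S)$ be
self-adjoint, and set
$$
\mu=\min\{V(f+k,g,h),\,V(f,g+k,h)\},\qquad
V_N=V(f+k^{(N)},g+k^{(N)},h).
$$
Then $V_N\leq\mu$ for all $N\geq m$, and $V_N\to\mu$.
\end{Thm}

\begin{proof}
The inequality follows from Lemma \ref{Lem:tele} $(ii)$, by giving $K'_N$
to either memory.

For the limit, choose states $\omega_N$ on $SK_NE_NF_N$ whose value is at
most $V_N+1/N$. Restricting to the supports, we may assume that their
marginals on $E_N$ and $F_N$ are invertible. Fix $0<\eta<1$. Below, $C$
denotes constants independent of $N$ and $\eta$, and
$\eta'=-\log(1-\eta)$.

Write $f$ as in (\ref{single}), apply Lemma \ref{Lem:lin}, and pull the
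resulting operator back by the adjoint channel. We obtain self-adjoint
operators $x^0_N\in\cb(SE_N)$, bounded uniformly in $N$. Their expectation
is at least $f(E_N)$ in every state, and at most $f(E_N)+C\eta'$ in
$\omega_N$. In the same way $g$ gives $y^0_N\in\cb(SF_N)$.

Now apply Lemma \ref{Lem:lin} to each $H(\Lambda_t|E_N)$. Call
$L_{t,a}\in\cb(E_N)$ the diagonal blocks of the resulting operator, and
set $\hat L_{t,j}=\avg_a\eps_{a,j}L_{t,a}$. These operators have norm at
most $\log(4^m/\eta)$. By (\ref{bell}), the pull-back under $\Lambda_t$ is
\begin{equation}\label{pull}
\sum_j\Lambda^*(U_j)\otimes t^*(U_j\otimes1)t\otimes\hat L_{t,j}.
\end{equation}
The term $j=0$ is $\hat L_{t,0}$. Part $(i)$ of the Lemma, applied to
product states with a uniform first factor, gives
$\hat L_{t,0}\geq2\log|G|$. Therefore
\begin{equation}\label{xone}
x^1_N:=\frac c2-\frac{3w}2\log|G|+w\avg_t\hat L_{t,0}
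\ \geq\ \frac c2+\frac w2\log|G| .
\end{equation}
Let $X_N$ be $w$ times the average over $t$ of the remaining terms in
(\ref{pull}). For $j\neq0$, the operator $t^*(U_j\otimes1)t$ is, up to a
sign, uniformly distributed on $\cp_N$. Grouping the $t$'s accordingly, we
see that $X_N$ has the form required in Proposition \ref{Prop:ultra}, with
coefficients of norm at most $w4^m\log(4^m/\eta)$. By construction, the
expectation of $x^1_N+X_N$ is at least $k^{(N)}(E_N)$ in every state, and
at most $k^{(N)}(E_N)+C\eta'$ in $\omega_N$.

Define $y^1_N$ and $Y_N$ in the same way from $F_N$, and put
$$
T_N=h+x^0_N+x^1_N+y^0_N+y^1_N .
$$
Then
\begin{equation}\label{upper}
\Tr(T_N+X_N+Y_N)\omega_N\leq V_N+\frac1N+C\eta'.
\end{equation}
On the other hand, let $\omega$ be any state on $SK_NE_NF_N$. By
(\ref{xone}), Lemma \ref{Lem:tele} $(i)$ and (H1),
\begin{align*}
\Tr(T_N+Y_N)\omega
&\geq\Tr h\omega_S+f(E_N)+g(F_N)+\frac c2+\frac w2\log|G|+k^{(N)}(F_N)\\
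&\geq\Tr h\omega_S+f(E_N)+g(F_NK_N)+k(F_NK_N)\\
&\geq V(f,g+k,h)\geq\mu .
\end{align*}
Hence $T_N+Y_N\geq\mu$, and by symmetry $T_N+X_N\geq\mu$. Proposition
\ref{Prop:ultra} and (\ref{upper}) give $\liminf_NV_N\geq\mu-C\eta'$. It
remains to let $\eta\to0$.
\end{proof}

\begin{Cor}\label{Cor:two}
Let $f_0,f_1,f_2$ be entropy functionals on $S$. Using two distinct keys,
set $f_{M,N}=f_0+f_1^{(M)}+f_2^{(N)}$. Then
$$
\sup_{M,N}V(f_{M,N},f_{M,N},h)
=\min\{V(f_0+f_1,f_0+f_2,h),\,V(f_0,f_0+f_1+f_2,h)\}.
$$
\end{Cor}

\begin{proof}
For fixed $M$, apply Theorem \ref{Thm:key} on $SK_M$, with
$f=g=f_0+f_1^{(M)}$ and $k=f_2$. The supremum over $N$ is
$V(f_0+f_1^{(M)},f_0+f_2+f_1^{(M)},h)$. Then apply it on $S$, with
$f=f_0$, $g=f_0+f_2$ and $k=f_1$.
\end{proof}

\section{Squashed entanglement}

\subsection{The problem of computability}

We first identify the states which correspond to symmetric problems with a
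classical functional.

\begin{Dfn}
A state on $AB$ is {\it perfectly correlated} if it is supported on
$\bigoplus_x\mathbb C|x\rangle\otimes B_x$, for an orthonormal basis
$\{|x\rangle\}$ of $A$ and mutually orthogonal subspaces $B_x\subset B$.
\end{Dfn}

In other words, $B$ predicts with certainty the outcome of a complete
measurement on $A$. Partially dephased Bell pairs are of this kind.

\begin{Prop}\label{Prop:sym}
Let $f=c+wH(\Lambda|\cdot)$, where $\Lambda$ is the measurement with
effects $M_x$. Define an isometry $W:S\to AB$ by
$$
W\xi=\sum_x|x\rangle_A\otimes\big(|x\rangle\otimes\sqrt{M_x}\,\xi\big)_B .
$$
Then every $W\sigma W^*$ is perfectly correlated, and
$$
V(f,f,h)=2c+\min_\sigma\big(2w\,\sq(W\sigma W^*)+\Tr h\sigma\big).
$$
\end{Prop}

\begin{proof}
The first statement is clear. We have $\Lambda=\Tr_BW(\cdot)W^*$, and the
extensions of $W\sigma W^*$ are the images of the extensions of $\sigma$.
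For a pure state on $ABEF$, (H2) gives
$$
I(A:B|E)=H(A|E)-H(A|BE)=H(A|E)+H(A|F).
$$
Now use Proposition \ref{Prop:basic} $(i)$ and (\ref{leg1}).
\end{proof}

To exploit Corollary \ref{Cor:two}, we must make sure that the minimum
there is given by the first term. This is the role of the following
statement, which is proved in subsection \ref{ex1}.

\begin{Prop}\label{Prop:apart}
On a system $S_0$ of two qubits there are entropy functionals
$e_0,e_1,e_2$, with $e_0$ classical, and a self-adjoint operator $h_0$,
such that
$$
\kappa:=V(e_0+e_1,e_0+e_2,h_0)\ <\ \kappa':=V(e_0,e_0+e_1+e_2,h_0).
$$
\end{Prop}

We fix these data once and for all, together with a rational number
$0<\Delta\leq\kappa'-\kappa$.

\begin{Thm}\label{Thm:main}
Let $f,g$ be entropy functionals on $S$, and let $h\in\cb(S)$ be
self-adjoint. Choose $\zeta>0$ with
$2\zeta(\|f\|+\|g\|+\|h\|)\leq\Delta$, and set
$$
f_{M,N}=e_0+(e_1+\zeta f)^{(M)}+(e_2+\zeta g)^{(N)} .
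$$
Then the functionals $f_{M,N}$ are classical, and
\begin{equation}\label{main}
\kappa+\zeta\,V(f,g,h)=\sup_{M,N}V(f_{M,N},f_{M,N},h_0+\zeta h).
\end{equation}
\end{Thm}

\begin{proof}
The functional $e_0$ and all locked functionals are classical. Apply
Corollary \ref{Cor:two} on $S_0S$. By Proposition \ref{Prop:basic} $(iii)$,
the right-hand side of (\ref{main}) is the minimum of
$$
\kappa+\zeta\,V(f,g,h)\qquad\text{and}\qquad\kappa'+\zeta\,V(0,f+g,h).
$$
The first number is at most $\kappa+\Delta/2$, and the second is at least
$\kappa'-\Delta/2$.
\end{proof}

Let us recall the other quantities we are interested in. For a state
$\rho$ on $A_1\dots A_r$, the multipartite squashed entanglement
\cite{AHS,Yang} is
$$
\sq^{(r)}(\rho)=\frac12\inf\Big(\sum_{i=1}^rH(A_i|E)-H(A_1\dots A_r|E)\Big),
$$
the infimum running over all extensions. For a state $\rho$ on $XY$, with
purification on $XYR$, the quantum information bottleneck
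\cite{Salek,DHW}, in Lagrangian form, is
$$
\mathrm{IB}(\rho,\beta)=\sup\big(I(Y:E)-\beta I(YR:E)\big),
\qquad0\leq\beta\leq1,
$$
the supremum running over all systems $E$ and all channels $X\to E$.

To compute a quantity means to approximate it within any prescribed
rational error. The inputs are states and channels with algebraic matrix
entries, rational weights, and computable additive constants and operators
$h$. The data of Proposition \ref{Prop:apart} will be of this kind. The
constructions of $f_{M,N}$ and $W$ are effective, and preserve this kind
of input when $\zeta$ is rational.

\begin{Thm}\label{Thm:equiv}
Fix $r\geq2$. With an oracle for any one of the following quantities, all
the others can be computed:
\begin{itemize}
\item[$(i)$] $\sq$ on perfectly correlated states,
\item[$(ii)$] $\sq$ on all bipartite states,
\item[$(iii)$] $\sq^{(r)}$,
\item[$(iv)$] $\mathrm{IB}$,
\item[$(v)$] $V(f,g,h)$, for arbitrary $f,g,h$.
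\end{itemize}
\end{Thm}

\begin{proof}
By enumerating the isometries $J$ with algebraic entries in the proof of
Proposition \ref{Prop:basic}, we obtain, without any oracle, rational upper
bounds converging to $v(f,g;\sigma)$. Enumerating $\sigma$ as well, we do
the same for $V(f,g,h)$, and in particular for $\kappa$. To compute $v$ or
$V$, it is then enough to enumerate rational lower bounds whose supremum
is the correct value, and to stop when the two bounds are close.

Suppose that $(i)$ is given. Each symmetric value in (\ref{main}) can be
computed by Proposition \ref{Prop:sym}, since the modulus of continuity in
Proposition \ref{Prop:basic} reduces the minimum over $\sigma$ to a finite
net. Subtract upper bounds for $\kappa$ and divide by $\zeta$. By
(\ref{main}), this gives lower bounds whose supremum is $V(f,g,h)$. Hence
$(v)$ can be computed.

Suppose that $(v)$ is given. In (\ref{leg2}) it is enough to take $h$ with
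entries in $\mathbb Q(i)$, so $v(f,g;\sigma)$ can be computed. Formulas
(\ref{multi}) and (\ref{ib}) below then give $(iii)$ and $(iv)$.

Finally, $(iii)$ gives $(ii)$ by taking $A_3,\dots,A_r$ one-dimensional,
$(iv)$ gives $(ii)$ by formula (\ref{back}) below, and $(ii)$ contains
$(i)$.
\end{proof}

We say that one of these problems has a {\it computable dimension bound}
if there is a computable function $n(d,\eps)$ such that, for all inputs of
size at most $d$, auxiliary systems of dimension at most $n(d,\eps)$ reach
the optimum within $\eps$. Here the size bounds the dimensions of the
given systems. In $(v)$ it also bounds the number of channels, the weights
and $\|h\|$.

\begin{Cor}\label{Cor:dim}
Either all the quantities in Theorem \ref{Thm:equiv} are computable and
have a computable dimension bound, or none of them has either property.
\end{Cor}

\begin{proof}
By Theorem \ref{Thm:equiv}, it suffices to show that the two properties
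are equivalent for each problem. A dimension bound reduces the problem to
the optimisation, over a compact set of states or channels, of a
computable function with an explicit modulus of continuity. A finite net
then computes the optimum.

Conversely, assume that the quantity is computable. Describe the auxiliary
data by a channel on the canonical purifying system in $(i)$--$(iii)$, by
a channel on $X$ in $(iv)$, and by a state on $SEF$ in $(v)$. By (H3), the
value of fixed auxiliary data is continuous in the input, with an explicit
modulus independent of the auxiliary dimensions. Additive constants are
irrelevant, and in $(i)$ we may use standard bases, by invariance under
local unitaries. So we may restrict attention to a sufficiently fine
finite net of inputs of size at most $d$. For each of them, enumerate
auxiliary data until the optimum is certified within $\eps/2$. The largest
dimension found can be taken as $n(d,\eps)$.
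\end{proof}

\begin{rem}
The error in (\ref{main}) is one-sided. Therefore any lower bound on
squashed entanglement, such as those in \cite{FF}, yields a valid lower
bound on $V(f,g,h)$. Moreover, suppose that a computable hierarchy of
lower bounds converges to $\sq$ on perfectly correlated states. Then all
the quantities in Theorem \ref{Thm:equiv} are computable. In the opposite
direction, to prove that $\sq$ is not computable one is free to use
unequal tasks and weights for the two memories.
\end{rem}

\subsection{Examples}

The first example proves Proposition \ref{Prop:apart}. The other two
provide the formulas used in the proof of Theorem \ref{Thm:equiv}.

\subsubsection{Example 1}\label{ex1}

Let $S_0=A_1A_2$ consist of two qubits, with bases labelled by
$z_1,z_2\in\{\pm1\}$. A random sign with mean $x$ has entropy
$\log2-b(x)$, where
$$
b(x)=\tfrac12\big((1+x)\log(1+x)+(1-x)\log(1-x)\big)
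=\frac{x^2}2+\frac{x^4}{12}+O(x^6).
$$
For $0<\gamma\leq1$, let $\Theta_\gamma$ be the measurement which reads
$z=(z_1,z_2)$ and outputs only a random sign with mean
$\gamma(z_1+z_2)/2$. We take
\begin{gather*}
e_0=H(\Theta_\gamma|\cdot),\qquad e_1=\gamma H(A_1|\cdot),\qquad
e_2=\gamma H(A_2|\cdot),\\
h_0=-\sum_z\Big(\log2-b\big(\gamma(z_1+z_2)/2\big)\Big)|z\rangle\langle z|.
\end{gather*}

\begin{Lemma}\label{Lem:same}
$\kappa'\geq(1-2\gamma)\log2$.
\end{Lemma}

\begin{proof}
Let $\omega$ be a state on $S_0EF$. The channel $\Theta_\gamma$ is a
mixture of $\Theta_1$, with weight $\gamma$, and of the channel which
outputs a fair sign. Also, $\Theta_1$ maps $\tau_{S_0}$ to a fair sign.
Concavity and monotonicity of the relative entropy give
\begin{align*}
e_0(E)&\geq\log2-\gamma D(\omega_{S_0E}\|\tau_{S_0}\otimes\omega_E)\\
&=(1-2\gamma)\log2+\gamma H(S_0|E).
\end{align*}
By (H1) and (H2),
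$$
e_1(F)+e_2(F)\geq\gamma H(S_0|F)\geq-\gamma H(S_0|E).
$$
Finally, conditioning also on $z$ can only lower $e_0(F)$, and given $z$
the output is independent of $F$. Hence
$e_0(F)+\Tr h_0\omega_{S_0}\geq0$. The sum of the three inequalities is
the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:apart}]
Set $\eta=\gamma^2$, and consider the unit vector
$$
\Psi=\frac12\sum_z\sqrt{1+\eta z_1z_2}\;
|z_1z_2\rangle_{S_0}\otimes|z_1\rangle_E\otimes|z_2\rangle_F .
$$
Its marginal on $E$ is maximally mixed. The nonzero eigenvalues of its
marginal on $A_1E$ are $(1\pm\sqrt{1-\eta^2})/2$. Therefore
$$
e_1(E)=e_2(F)
=-\gamma\log2+\gamma\,h_2\Big(\frac{1-\sqrt{1-\eta^2}}2\Big)
=-\gamma\log2+O\big(\gamma^5\log(1/\gamma)\big).
$$
After $z$ has been read, $E$ holds $z_1$, and the conditional mean of
$z_2$ is $\eta z_1$. Moreover $z_1=z_2$ with probability $(1+\eta)/2$. Hence
$$
e_0(E)=e_0(F)=\log2-b\Big(\frac{\gamma(1+\eta)}2\Big),\qquad
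\langle\Psi,h_0\Psi\rangle=-\log2+\frac{1+\eta}2\,b(\gamma).
$$
Adding up, we obtain, as $\gamma\to0$,
\begin{align*}
\kappa-(1-2\gamma)\log2
&\leq\frac{1+\eta}2\,b(\gamma)-2b\Big(\frac{\gamma(1+\eta)}2\Big)
+O\big(\gamma^5\log(1/\gamma)\big)\\
&=-\frac{\gamma^2\eta}4+\frac{\gamma^4}{24}-\frac{\gamma^4}{96}
+O\big(\gamma^5\log(1/\gamma)\big)\\
&=-\frac7{32}\,\gamma^4+O\big(\gamma^5\log(1/\gamma)\big).
\end{align*}
This is negative for a small rational $\gamma$, and Lemma \ref{Lem:same}
gives $\kappa<\kappa'$.
\end{proof}

\subsubsection{Example 2}

Let $\rho$ be a state on $S=A_1\dots A_r$. On pure extensions,
$-H(S|E)=H(S|F)$ by (H2). Proposition \ref{Prop:basic} $(i)$ then gives
\begin{equation}\label{multi}
2\sq^{(r)}(\rho)=v\Big(\sum_iH(A_i|\cdot),\,H(S|\cdot);\,\rho\Big).
\end{equation}

\subsubsection{Example 3}

Let $\rho$ be a state on $XY$, and let $\sigma$ be the marginal on $S=YR$
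of its canonical purification. Since $X$ purifies $S$, the channels
$X\to E$ produce exactly the extensions of $\sigma$. If $F$ purifies $SE$,
then $I(Y:E)=H(Y)-H(Y|E)$ and $I(S:E)=H(S)+H(S|F)$. Therefore
\begin{equation}\label{ib}
\mathrm{IB}(\rho,\beta)=H(Y)-\beta H(S)
-v\big(H(Y|\cdot),\,\beta H(S|\cdot);\,\sigma\big).
\end{equation}

Conversely, let $\rho$ be a state on $AB$, purified by $X$. Apply to $AB$
the channel which, with equal probabilities, keeps $A$ or keeps $B$, with
output $Y=A\oplus B$. Call $\tilde\rho$ the resulting state on $XY$. In a
purification of $\tilde\rho$, the system $YR$ is related to $AB$ by an
isometry on the support. Hence, for every channel $X\to E$,
\begin{align*}
I(Y:E)-\tfrac12I(YR:E)&=\tfrac12\big(I(A:E)+I(B:E)-I(AB:E)\big)\\
&=\tfrac12\big(I(A:B)-I(A:B|E)\big).
\end{align*}
Taking the supremum, we conclude that
\begin{equation}\label{back}
\sq(\rho)=\tfrac12I(A:B)-\mathrm{IB}(\tilde\rho,\tfrac12).
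\end{equation}

\end{document}
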